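\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\bdy}{\partial}
\newcommand{\DT}{\boxtimes}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\PMC}{\mathcal{Z}}
\newcommand{\HD}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bLambda}{\mathbf{\Lambda}}
\newcommand{\bTheta}{\mathbf{\Theta}}
\newcommand{\HFa}{\widehat{\mathit{HF}}}
\newcommand{\CFDa}{\widehat{\mathit{CFD}}}
\newcommand{\CFAa}{\widehat{\mathit{CFA}}}
\newcommand{\CFDAa}{\widehat{\mathit{CFDA}}}
\newcommand{\BSD}{\widehat{\mathit{BSD}}}
\newcommand{\BSA}{\widehat{\mathit{BSA}}}
\newcommand{\BSDA}{\widehat{\mathit{BSDA}}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\DA}{$\mathit{DA}$}
\newcommand{\nbd}{\mathrm{nbd}}
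\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Cone}{Cone}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Bordered Floer homology and separating compressing disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alishahi and Lipshitz gave a $\mathrm{Hom}$-orthogonality criterion, in terms of $\CFDa(Y)$ and one fixed bimodule, for $\bdy Y$ to have a homologically essential compressing disk. We determine what happens without the homological hypothesis. The module $\CFDa(Y)$ determines exactly which curves in $\bdy Y$ bound disks, so it detects compressibility in general. On the other hand, in genus at least two no fixed bimodule, and no fixed finite list of bimodules, detects compressibility by $\mathrm{Hom}$-orthogonality. Finally, a finite list which can be found from the Alexander-graded module $\CFDa(Y)$ does suffice, and this gives a terminating test. The first result extends to every bordered-sutured manifold with nonzero invariant; in particular, bordered-sutured Floer homology detects split tangles.
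\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
The Heegaard Floer homology of a closed $3$-manifold records a good deal about the surfaces in it. It determines the Thurston norm~\cite{OSgenus} and the fibered classes~\cite{NiFibred} and, with twisted coefficients, it detects nonseparating spheres~\cite{NiSpheres,HN13,AL19}. For a $3$-manifold $Y$ with boundary, the corresponding invariant is the bordered module $\CFDa(Y)$ of Lipshitz, Ozsv\'ath, and Thurston~\cite{LOT1}. This paper is about what that module knows about disks.

Fix a pointed matched circle $\PMC$ of genus $g\geq 1$, and write $F=F(-\PMC)$ and $\Alg=\Alg(\PMC)$. For a bordered manifold $Y$ with boundary $F$ and a type \DA\ bimodule $B$ over $\Alg$, let
\[
  \Phi_B(Y)=H_*\Mor^{\Alg}\bigl(\CFDa(Y),\,B\DT\CFDa(Y)\bigr).
\]
Alishahi and Lipshitz constructed a bimodule $\bLambda=\bLambda(\PMC)$ such that $\Phi_{\bLambda}(Y)=0$ exactly when some \emph{nonseparating} curve in $F$ bounds a disk in $Y$~\cite[Theorem 1.3]{AL19}. Using the totally twisted module, and excluding $S^1\times S^2$ summands, they could also treat disks which are nonzero in $H_2(Y,\bdy Y)$~\cite[Remark 4.4]{AL19}. Later they used supports of twisted modules to recognize handlebodies among irreducible homology handlebodies, and to decide whether a mapping class extends over a given compression body~\cite{AL24}. These results leave out, for example, the disk in a boundary connected sum of two nontrivial knot exteriors. Indeed, it is suggested in~\cite[Section 1]{AL19} that such disks are probably invisible to bordered Floer homology.

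Our first result is that every disk is visible, even to the untwisted and ungraded module.

\begin{theorem}\label{thm:curves}
For each simple closed curve $\gamma\subset F$ there is a finitely generated type \DA\ bimodule $\bTheta_\gamma$ over $\Alg$ such that, for every bordered manifold $Y$ with boundary $F$, the following are equivalent:
\begin{enumerate}
\item $\gamma$ bounds a disk in $Y$;
\item $\bTheta_\gamma\DT\CFDa(Y)\simeq 0$;
\item $\Phi_{\bTheta_\gamma}(Y)=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:detect}
The homotopy type of $\CFDa(Y)$ determines whether $\bdy Y$ is compressible. More precisely, it determines the kernel of $\pi_1(F)\to\pi_1(Y)$.
\end{corollary}

Theorem~\ref{thm:curves} uses one bimodule for each curve. The statement one would most like is the theorem of Alishahi and Lipshitz with the homological hypothesis simply deleted: a single bimodule $B$ such that $\Phi_B(Y)=0$ exactly when $\bdy Y$ is compressible. For $g=1$ their bimodule has this property. In every higher genus the statement is false, and it remains false for any Boolean combination of finitely many such tests.

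\begin{theorem}\label{thm:no-go}
Suppose $g\geq 2$. Let $B_1,\dots,B_m$ be type \DA\ bimodules over $\Alg$, not necessarily finitely generated or graded. Then there are irreducible bordered manifolds $Y$ and $Y'$, with $\bdy Y$ compressible and $\bdy Y'$ incompressible, such that for each $i$ the following are equivalent:
\begin{enumerate}
\item $\Phi_{B_i}(Y)=0$;
\item $\Phi_{B_i}(Y')=0$;
\item $\Phi_{B_i}$ vanishes on all bordered manifolds with boundary $F$.
\end{enumerate}
\end{theorem}

So, a finite list of tests has to depend on $Y$. Theorem~\ref{thm:curves} does not provide one, since a search through all curves never ends if $\bdy Y$ is incompressible. Our third result does. In Section~\ref{sec:comp} we associate a bimodule $\bLambda_{p,q}$ to each pair of disjoint curves $p,q\subset F$. We also define what it means for a pants decomposition of $F$ to be \emph{efficient} for a class $a\in H^1(Y;\ZZ)$. Efficiency is an inequality between the top Alexander gradings in the homologies of two finite complexes built from $\CFDa(Y)$.

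\begin{theorem}\label{thm:finite}
Let $Y$ be a bordered manifold with boundary of genus $g\geq2$. Choose classes $a_1,\dots,a_g\in H^1(Y;\ZZ)$ with linearly independent restrictions to $F$, and let $a_0=a_1+\dots+a_g$.
\begin{enumerate}
\item For each $i=0,\dots,g$ there is a pants decomposition $P_i$ which is efficient for $a_i$.
\item For any such $P_0,\dots,P_g$, the surface $\bdy Y$ is compressible if and only if either $\Phi_{\bLambda}(Y)=0$, or $\Phi_{\bLambda_{p,q}}(Y)=0$ for two distinct curves $p,q$ of some $P_i$.
\end{enumerate}
\end{theorem}
(The classes $a_i$ exist because the image of $H^1(Y)\to H^1(F)$ has rank $g$.)

Theorem~\ref{thm:curves} also holds in Zarev's bordered-sutured theory~\cite{Zarev09}, under the one hypothesis which is clearly needed.

\begin{theorem}\label{thm:relative}
Let $\cY$ be a bordered-sutured manifold with $\BSD(\cY)\not\simeq0$. A simple closed curve $\gamma$ in the bordered boundary bounds a disk in $\cY$ if and only if $\bTheta_\gamma\DT\BSD(\cY)\simeq 0$.
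\end{theorem}

This covers manifolds with several boundary components. It also shows that Zarev's invariant detects split tangles in $B^3$ with any number of ends. For four-ended tangles, split detection by a related Heegaard Floer invariant is due to Lidman, Moore, and Zibrowius~\cite[Theorem 4.1]{LMZ}.

The proof of Theorem~\ref{thm:curves} is short. It applies a non-vanishing theorem from~\cite{AL19} to a double, as was done there for boundary parallel tangles. The other two main theorems take more work. Theorem~\ref{thm:no-go} is proved by split-generation, a technique familiar from Fukaya categories~\cite{Seidel}. The key points are that the module of the trefoil exterior split-generates the modules of all solid tori, and a pigeonhole argument in the mapping class group. Theorem~\ref{thm:finite} uses a norm-minimizing surface to find curves on both sides of a compressing disk. That essential surfaces can be made disjoint from compressing disks is the classical principle behind algorithms using hierarchies (see, e.g.,~\cite{Lackenby}). Once the curves are found, the problem resembles the detection of split links (cf.~\cite{HN13,Wang}).

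\begin{convention}
All $3$-manifolds are compact and oriented. A \emph{bordered manifold} is connected and has connected boundary. \emph{Compressible} has its usual meaning, with no homological condition. Floer complexes are over $\Ftwo$ or, when $\bLambda$ is involved, the Novikov field over $\Ftwo$. Gradings are ignored until Section~\ref{sec:comp}.
\end{convention}

Section~\ref{sec:background} states the results we use from the literature. Theorem~\ref{thm:curves} is proved in Section~\ref{sec:curves}, and Theorem~\ref{thm:relative} in Section~\ref{sec:relative}. Section~\ref{sec:no-go} contains the generation results and the proof of Theorem~\ref{thm:no-go}. Section~\ref{sec:comp} proves Theorem~\ref{thm:finite} and turns it into an algorithm.

\section{Background}\label{sec:background}
\subsection{Non-vanishing theorems}
For a compact oriented surface $S$, let $x(S)$ be the sum of $\max\{0,-\chi(C)\}$ over the components $C$ of $S$. For $a\in H^1(M;\ZZ)$, the Thurston norm $x_M(a)$ is the minimum of $x(S)$ over properly embedded surfaces $S\subset M$ dual to $a$.

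\begin{theorem}[{\cite[Theorem 2.2]{HN10},~\cite[Theorem 2.3]{NiCosmetic}, building on~\cite{OSgenus}}]\label{thm:norm}
If $X$ is closed and connected and $a\in H^1(X;\ZZ)$ then
\[
x_X(a)=\max\bigl\{\langle c_1(\mathfrak{s}),\mathrm{PD}(a)\rangle\mid \HFa(X,\mathfrak{s})\neq0\bigr\}.
\]
\end{theorem}
(One inequality is the adjunction inequality. The references prove the other over $\QQ$, and it follows over $\Ftwo$ by universal coefficients.)

A sutured manifold $(M,\Gamma)$ is \emph{taut} if $M$ is irreducible and $R_+$ and $R_-$ are incompressible and minimize $x$ in their classes in $H_2(M,A(\Gamma))$. Here $A(\Gamma)\subset\bdy M$ is an annular neighborhood of the sutures.

\begin{theorem}[{\cite[Proposition 9.18]{Juhasz06},~\cite[Theorem 1.4]{Juhasz08}}]\label{thm:taut}
An irreducible balanced sutured manifold has nonzero sutured Floer homology if and only if it is taut.
\end{theorem}

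\begin{theorem}[{\cite[Theorem 3.3]{AL19}}]\label{thm:link}
Let $E$ be the exterior of a link in a closed, connected $3$-manifold, and let $\Gamma$ consist of two parallel, oppositely oriented, essential curves on each component of $\bdy E$. Then $\SFH(E,\Gamma)=0$ if and only if some component of $\Gamma$ bounds a disk in $E$.
\end{theorem}

If some component of $M$ has $\chi(R_+)\neq\chi(R_-)$ then its Heegaard diagrams have no generators, and we set $\SFH(M)=0$. For a connected manifold $N$, closed or sutured, let $N(1)$ be the result of deleting a ball from $N$ and putting one suture on the new sphere. The connected sum of a sutured manifold $M$ with $N$ decomposes along a product disk into $M\amalg N(1)$. By~\cite[Lemma 9.13 and Proposition 9.15]{Juhasz06},
\begin{equation}\label{eq:sum}
\SFH(M\#N)\cong\SFH(M)\otimes\SFH(N(1)),\qquad \SFH(M(1))\cong\SFH(M)\otimes\Ftwo^2.
\end{equation}
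If $N$ is closed then $\SFH(N(1))\cong\HFa(N)$, which is nonzero~\cite[Theorem 1.2]{AL19}.

\subsection{Bordered and bordered-sutured Floer homology}
We use the pairing theorems of~\cite{LOT1,LOT2,Zarev09}, according to which gluing along bordered boundary corresponds to $\DT$. A connected cobordism $W$ between connected, parametrized surfaces is always given a framed arc, so that $\CFDAa(W)$ is defined; the choice will not matter. Modules are computed from admissible diagrams. They are therefore bounded, and $B\DT\CFDa(Y)$ is defined for every type \DA\ bimodule $B$. For any type $D$ structure $N$, the duality theorem~\cite[Theorem 2]{LOTHom} gives
\begin{equation}\label{eq:dual}
\Mor^{\Alg}(\CFDa(Y),N)\simeq\CFAa(-Y)\DT N.
\end{equation}

A bordered manifold can be viewed as a bordered-sutured manifold whose sutured boundary is a disk with one suture arc, and then $\BSD=\CFDa$ and $\BSA=\CFAa$~\cite{Zarev09}. For any bordered-sutured manifold $\cY=(Y,\Gamma)$ there are finitely many dividing sets $\Gamma_I$ on the bordered boundary, depending only on the arc diagram, such that $H_*\BSA(\cY)\cong\bigoplus_I\SFH(Y,\Gamma\cup\Gamma_I)$~\cite[Theorem 3 and Section 6]{Zarev10}. Each of $\BSA(\cY)$ and $\BSD(\cY)$ is obtained from the other by tensoring with a bimodule, so
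\begin{equation}\label{eq:zarev}
\BSD(\cY)\simeq0\quad\Longleftrightarrow\quad\SFH(Y,\Gamma\cup\Gamma_I)=0\text{ for all }I.
\end{equation}

We need only the following property of the bimodules $\bLambda(\PMC)$.

\begin{theorem}[{\cite{AL19}}]\label{thm:AL}
Let $Y_0$ and $Y_1$ be bordered manifolds with $\bdy Y_1=-\bdy Y_0=\Sigma=F(-\PMC')$. The complex $\CFAa(Y_0)\DT\bLambda(\PMC')\DT\CFDa(Y_1)$ is acyclic if and only if some embedded sphere in $Y_0\cup_\Sigma Y_1$ has nonzero algebraic intersection with a loop in $\Sigma$.
\end{theorem}
Indeed, by~\cite[Equation (4.1) and Corollary 2.12]{AL19} this complex computes $\HFa(Y_0\cup_\Sigma Y_1)$ with Novikov coefficients twisted by a class $\omega$, where $\omega$ vanishes on a closed surface $S$ exactly when $[S\cap\Sigma]=0\in H_1(\Sigma)$. By~\cite[Theorem 1.1]{AL19}, that group is zero exactly when $\omega$ is nonzero on some embedded sphere.

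\section{Bordered Floer homology detects compressing curves}\label{sec:curves}
\begin{definition}
Let $\gamma$ be a simple closed curve in the interior of the surface $G$ associated to an arc diagram. Remove a neighborhood of $\gamma\times\{1/2\}$ from the identity bordered-sutured cobordism $G\times[0,1]$. On the new boundary torus, take as sutures the two circles in which it meets $G\times\{1/2\}$. Define $\bTheta_\gamma$ to be the bimodule $\BSDA$ of this cobordism.
\end{definition}
For a pointed matched circle, $G$ is $F$ minus a disk, and we first isotope $\gamma$ into $G$.

Given a bordered-sutured manifold $\cY$ with bordered boundary $G$, let $K$ be the knot obtained by pushing $\gamma$ into a collar of $G$, and let $\lambda$ be its longitude in the surface framing. Let $\cY_\gamma$ be the exterior of $K$ in $\cY$, with two new sutures parallel to $\lambda$. By the pairing theorem,
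\begin{equation}\label{eq:drill}
\bTheta_\gamma\DT\BSD(\cY)\simeq\BSD(\cY_\gamma).
\end{equation}

\begin{lemma}\label{lem:vanish}
If $\gamma$ bounds a disk in $\cY$ then $\bTheta_\gamma\DT\BSD(\cY)\simeq0$.
\end{lemma}
\begin{proof}
We may take the disk to be vertical in the collar. Then $K$ is an unknot in a ball, and $\lambda$ is its Seifert longitude. So, $\cY_\gamma$ is the interior connected sum of $\cY$ with a solid torus having two compressible sutures. That solid torus is not taut. By Theorem~\ref{thm:taut} and~\eqref{eq:sum}, all of the groups in~\eqref{eq:zarev} vanish for $\cY_\gamma$. Now apply~\eqref{eq:drill}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Lemma~\ref{lem:vanish} shows that (1) implies (2), and clearly (2) implies (3). Assume (3). Let $X=-Y\cup_F Y$, and let $E$ be the exterior of $K$ in $X$, with two sutures parallel to $\lambda$. The sutured manifold $-Y\cup\cY_\gamma$ is $E(1)$. So, by~\eqref{eq:dual}, the pairing theorem, and~\eqref{eq:sum},
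\[
0=\Phi_{\bTheta_\gamma}(Y)\cong\SFH(E(1))\cong\SFH(E)\otimes\Ftwo^2.
\]
By Theorem~\ref{thm:link}, $\lambda$ bounds a disk in $E$, so $\gamma$ is nullhomotopic in $X$. The folding map retracts $X$ onto $Y$, so $\gamma$ is nullhomotopic in $Y$. Dehn's lemma gives (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:detect}]
Cut $Y$ along disks until every piece has incompressible boundary. By the loop theorem the boundary components of the pieces are $\pi_1$-injective. So, by van Kampen's theorem, the kernel of $\pi_1(F)\to\pi_1(Y)$ is normally generated by the simple closed curves which bound disks. These are determined by Theorem~\ref{thm:curves}.
\end{proof}

\section{Multiple boundary components and split tangles}\label{sec:relative}
\begin{lemma}\label{lem:drill-taut}
Let $(M,\Gamma)$ be a taut balanced sutured manifold, $K\subset M$ a knot which is not nullhomotopic, and $\lambda$ any longitude of $K$. Let $M'$ be the exterior of $K$, and let $\Gamma'$ consist of $\Gamma$ and two sutures parallel to $\lambda$. Then $(M',\Gamma')$ is taut.
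\end{lemma}
\begin{proof}
A sphere in $M'$ bounds a ball in $M$, and this ball cannot contain $K$. So, $M'$ is irreducible. Each of $R_\pm(\Gamma')$ is the union of $R_\pm(\Gamma)$ and an annulus whose core is homotopic to $K$, so it is incompressible.

Let $S$ represent the class of $R_+(\Gamma')$ in $H_2(M',A(\Gamma'))$. Capping off inessential boundary circles does not increase $x(S)$, so assume there are none. The boundary circles of $S$ on $\bdy\nbd(K)$ are then parallel to $\lambda$, and their signed count is zero. None of them lies on a disk component of $S$. Join them in oppositely oriented pairs by disjoint annuli in $\nbd(K)$, obtaining a surface $\overline S\subset M$ with $x(\overline S)=x(S)$. The surfaces $\overline S$ and $R_+(\Gamma)$ have the same image under
\[
H_2(M,A(\Gamma))\to H_2(M,A(\Gamma)\cup\nbd(K)),
\]
and this map is injective because $H_2(\nbd(K))=0$. Hence $x(S)\geq x(R_+(\Gamma))=x(R_+(\Gamma'))$. The same argument applies to $R_-$.
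\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
One direction is Lemma~\ref{lem:vanish}. Suppose $\gamma$ does not bound a disk. By Dehn's lemma, $K$ is not nullhomotopic. By~\eqref{eq:zarev} there is an $I$ such that $M=(Y,\Gamma\cup\Gamma_I)$ has $\SFH(M)\neq0$. Write the component of $M$ containing $\gamma$ as $M_0\#N$, where $M_0$ is irreducible and contains the boundary component on which $\gamma$ lies. Since $K$ lies in an arbitrarily thin collar, we may assume $K\subset M_0$.

By~\eqref{eq:sum}, both $\SFH(M_0)$ and $\SFH(N(1))$ are nonzero. So, $M_0$ is balanced and taut. By Lemma~\ref{lem:drill-taut} and Theorem~\ref{thm:taut}, the sutured exterior $M_0'$ of $K$ in $M_0$ has $\SFH(M_0')\neq 0$, and hence $\SFH(M_0'\#N)\neq0$. The other components of $M$ are unchanged. Thus $\BSD(\cY_\gamma)\not\simeq0$ by~\eqref{eq:zarev}, and~\eqref{eq:drill} finishes the proof.
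\end{proof}

To verify the hypothesis $\BSD(\cY)\not\simeq0$, it is enough to glue something to $\cY$ so that the result has nonzero sutured Floer homology.

\begin{corollary}
Let $Y$ be a connected $3$-manifold with any positive number of boundary components. Make $Y$ into a bordered-sutured manifold $\cY$ whose sutured boundary consists of one disk, with one suture arc, in each component of $\bdy Y$. Then $\BSD(\cY)$ determines which curves in $\bdy Y$ bound disks in $Y$.
\end{corollary}
\begin{proof}
The manifold $-\cY\cup\cY$ is the double of $Y$ with some balls removed and one suture on each boundary sphere. Its sutured Floer homology is nonzero, by~\eqref{eq:sum} and the non-vanishing of $\HFa$.
\end{proof}

For a tangle $T\subset B^3$ with nonempty boundary, let $\cY(T)$ be its exterior, made bordered-sutured as in~\cite[Construction 1.7]{AL19}. That is, the punctured sphere is bordered, each arc carries two longitudinal sutures, and each closed component carries two meridional sutures. Call $T$ \emph{split} if some essential curve in $\bdy B^3\setminus\bdy T$ bounds a disk in $B^3\setminus T$.

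\begin{corollary}
The module $\BSD(\cY(T))$ determines whether $T$ is split, and along which curves.
\end{corollary}
\begin{proof}
Glue $\cY(T)$ to a copy of $-\cY(T)$ whose sutures have been given one extra full twist along each arc. The result is the exterior of a link in $S^3$ with two sutures on each torus, none of which is a Seifert longitude. No suture is nullhomologous, so the sutured Floer homology is nonzero by Theorem~\ref{thm:link}.
\end{proof}

\section{Finitely many bimodules do not detect compressibility}\label{sec:no-go}
This section proves Theorem~\ref{thm:no-go}. The idea is that vanishing of $\Phi_B$ passes from a module to everything that can be built from it by mapping cones and retracts. We show that it then spreads from boundary connected sums to all bordered manifolds.

\subsection{Thick classes}
We work with finitely generated, ungraded type $D$ structures which are homotopy equivalent to bounded, finitely generated ones. A class of these is \emph{thick} if it is closed under homotopy equivalence, mapping cones, and retracts up to homotopy. Since there are no grading shifts, a thick class containing two of $N$, $N'$, and $\Cone(N\to N')$ contains the third. Let $\langle N_1,N_2,\dots\rangle$ be the smallest thick class containing the $N_j$. In this notation we often write $Y$ for $\CFDa(Y)$. We also let
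\[
\Phi_B(N,N')=H_*\Mor^{\Alg}(N,B\DT N'),
\]
computed using a bounded model for $N'$. Thus $\Phi_B(Y)=\Phi_B(Y,Y)$.

Tensoring with a type \DA\ bimodule is a functor on the homotopy category of bounded type $D$ structures~\cite[Section 2.3]{LOT2}, and $B\DT\Cone(f)=\Cone(\mathrm{Id}_B\DT f)$ by definition. This gives the first two of the following facts.
\begin{enumerate}
\item[(T1)] For fixed $B$ and $N$, the classes $\{N'\mid\Phi_B(N,N')=0\}$ and $\{N'\mid\Phi_B(N',N)=0\}$ are thick. In particular, if $\Phi_B(Z)=0$ then $\Phi_B(N,N')=0$ for all $N,N'\in\langle Z\rangle$.
\item[(T2)] If $Y\in\langle Y_1,Y_2,\dots\rangle$ and $W$ is a connected cobordism from $\bdy Y$ to a connected surface, then $W\cup Y\in\langle W\cup Y_1,W\cup Y_2,\dots\rangle$. This includes changing the parametrization of the boundary.
\item[(T3)] If three bordered manifolds are Dehn fillings of one manifold along slopes at pairwise distance one, then each lies in the thick class generated by the other two.
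\end{enumerate}
Fact (T3) follows from (T2) and the short exact sequence for solid tori in~\cite[Section 11.2]{LOT1}.

\subsection{The torus}
The torus algebra has idempotents $\iota_0,\iota_1$ and generators $\rho_1=\iota_0\rho_1\iota_1$, $\rho_2=\iota_1\rho_2\iota_0$, and $\rho_3=\iota_0\rho_3\iota_1$, with relations $\rho_2\rho_1=\rho_3\rho_2=0$. As usual, $\rho_{12}=\rho_1\rho_2$, and similarly for $\rho_{23}$ and $\rho_{123}$. We write type $D$ structures as projective differential modules.

A bordered solid torus is determined by the slope of its meridian. By~\cite[Section 11.2 and Theorem 11.26]{LOT1}, the solid tori of slopes $\infty$, $0$, and $d\in\ZZ_{>0}$ (for a suitable sign convention) have the following modules:
\begin{align*}
V_\infty&:\quad \bdy r=\rho_{23}r,\\
V_0&:\quad \bdy n=\rho_{12}n,\\
V_d&:\quad \bdy s=\rho_{123}t_1,\qquad \bdy t_j=\rho_{23}t_{j+1}\ \ (1\leq j<d),\qquad \bdy t_d=\rho_2s.
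\end{align*}
By the same theorem, the exterior of the right-handed trefoil, with the framing for which the unstable chain is a single arrow, has the module
\[
T:\quad \bdy y=\rho_1u+\rho_3v,\qquad\bdy v=\rho_2x,\qquad\bdy x=\rho_{12}z,\qquad\bdy z=\rho_{123}u,\qquad\bdy u=0.
\]
We also use the auxiliary module $U_d$ with generators $t_j$, $j\in\ZZ/d$, and differential $\bdy t_j=\rho_{23}t_{j+1}$. In the cone of an endomorphism, we put primes on the generators of the target.

\begin{lemma}\label{lem:two-slopes}
For every $d\geq1$ we have $V_\infty\in\langle U_d\rangle$ and $U_d\in\langle V_0,V_d\rangle$. Consequently, if two distinct slopes are both at distance one from a slope $e$, then the solid torus of slope $e$ lies in the thick class generated by the solid tori of those two slopes.
\end{lemma}
(The relation between $V_0$, $V_d$, and $U_d$ is a bordered form of the integer surgery triangle of Ozsv\'ath and Szab\'o~\cite{OSinteger}.)
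\begin{proof}
The element $w=s+\rho_3t_1+\rho_1t_d\in V_d$ satisfies $\bdy w=\rho_{123}t_1+\rho_{12}s=\rho_{12}w$. So, it spans a copy of $V_0$. In the quotient, $\bdy t_d=\rho_2(\rho_3t_1+\rho_1t_d)=\rho_{23}t_1$, so the quotient is $U_d$. Hence $U_d\in\langle V_0,V_d\rangle$.

Let $C$ be the cone of the endomorphism $t_j\mapsto t_j+t_{j+1}$ of $U_d$. Thus, in $C$,
\[
\bdy t_j=\rho_{23}t_{j+1}+t'_j+t'_{j+1},\qquad \bdy t'_j=\rho_{23}t'_{j+1}.
\]
Then $r\mapsto\sum_jt_j$ is a chain map $V_\infty\to C$. Define $C\to V_\infty$ by $t_1\mapsto r$ and $t_1'\mapsto\rho_{23}r$, with all other generators sent to zero. Since $\rho_{23}^2=0$, this is also a chain map. The composition is the identity, so $V_\infty$ is a retract of $C$.

For the last statement, reparametrize so that $e=\infty$ and the other two slopes are $0$ and $d>0$, and use (T2).
\end{proof}

\begin{lemma}\label{lem:trefoil}
The thick class generated by the exterior of the right-handed trefoil, with any parametrization, contains every bordered solid torus.
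\end{lemma}
\begin{proof}
By (T2) it suffices to consider $T$. Change basis to
\[
w_1=x+z+\rho_1v+\rho_3u,\quad w_2=x+\rho_3u,\quad w_3=u+\rho_2y,\quad w_4=v,\quad w_5=y.
\]
The differential becomes
\begin{gather*}
\bdy w_1=\rho_{12}w_1,\qquad \bdy w_2=\rho_{12}(w_1+w_2),\qquad \bdy w_3=\rho_{23}w_4,\\
\bdy w_4=\rho_{23}w_3+\rho_2w_2,\qquad \bdy w_5=\rho_{12}w_5+\rho_1w_3+\rho_3w_4.
\end{gather*}
So, $T$ has a filtration with successive quotients $V_0$, $V_0$, $U_2$, $V_0$.

Define an endomorphism $f$ of $T$ by $f(x)=f(z)=\rho_1u$ and $f(y)=f(u)=f(v)=0$. Then $\bdy f=f\bdy=0$. Since $f(w_1)=0$, the assignment $n\mapsto w_1$ is a chain map $V_0\to\Cone(f)$. Define $\pi\colon\Cone(f)\to V_0$ by
\[
\pi(z)=n,\qquad\pi(y')=n,\qquad\pi(u')=\rho_2n,
\]
and by $\pi=0$ on $x,y,u,v,x',z',v'$. We have
\begin{gather*}
\pi(\bdy x)=\pi(\rho_{12}z+\rho_1u')=0,\qquad \pi(\bdy z)=\pi(\rho_{123}u+\rho_1u')=\rho_{12}n,\\
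\pi(\bdy y')=\rho_{12}n,\qquad\pi(\bdy z')=\rho_{123}\rho_2n=0,\qquad\bdy\pi(u')=\rho_2\rho_{12}n=0.
\end{gather*}
On the remaining generators both $\pi\bdy$ and $\bdy\pi$ are visibly zero, so $\pi$ is a chain map. Since $\pi(w_1)=n$, the module $V_0$ is a retract of $\Cone(f)$.

Thus $V_0\in\langle T\rangle$. The filtration now gives $U_2\in\langle T\rangle$, and Lemma~\ref{lem:two-slopes} gives $V_\infty\in\langle T\rangle$. Every slope is reached from the edge $\{0,\infty\}$ by a chain of adjacent Farey triangles, so the result follows from (T3).
\end{proof}

\subsection{Generation in higher genus}
The trefoil lets us combine finitely many manifolds into one. Say that $Y$ is a \emph{sum along} an essential separating curve $\gamma\subset F$ if $\gamma$ bounds a disk which separates $Y$.

\begin{lemma}\label{lem:combine}
Let $Y_1,\dots,Y_k$ be bordered manifolds with boundary $F$.
\begin{enumerate}
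\item There is an irreducible $Z$ with incompressible boundary such that $Y_1,\dots,Y_k\in\langle Z\rangle$.
\item If every $Y_j$ is a sum along $\gamma$, then there is an irreducible $Z$ which is a sum along $\gamma$ such that $Y_1,\dots,Y_k\in\langle Z\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the relative Lickorish--Wallace theorem (see~\cite{Roberts}), each $Y_j$ is obtained from $Y_1$, as a bordered manifold, by surgery on a link in the interior. Make these links disjoint and let $L$ be their union. A theorem of Myers~\cite{Myers} says that a connected $3$-manifold without spherical boundary components contains a knot whose exterior is irreducible and has incompressible boundary. So, after adding a component to $L$, we may assume that the exterior $E$ of $L$ has these two properties. Each $Y_j$ is a Dehn filling of $E$.

Let $Z$ be the result of gluing a right-handed trefoil exterior to each torus of $\bdy\nbd(L)$. We are gluing irreducible manifolds along incompressible tori, so $Z$ is irreducible with incompressible boundary. We can pass from $Z$ to $Y_j$ by replacing the trefoil exteriors with solid tori, one at a time. By Lemma~\ref{lem:trefoil} and (T2), each step stays in $\langle Z\rangle$. This proves (1).

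For (2), write $Y_j=Y_j'\natural Y_j''$ according to the two sides of $\gamma$. Apply the construction to the $Y'_j$ and to the $Y''_j$, obtaining $Z'$ and $Z''$. Then $Z=Z'\natural Z''$ is irreducible, and again each $Y_j$ is obtained from $Z$ by replacing trefoil exteriors with solid tori.
\end{proof}

For the rest of this section, curves are taken up to isotopy, and $\tau_c$ denotes the Dehn twist along $c$. A \emph{Lickorish system} is an image, under a mapping class, of the standard collection of nonseparating curves
\[
m_1,\dots,m_g,\quad l_1,\dots,l_g,\quad k_1,\dots,k_{g-1}.
\]
Here $m_j$ meets $l_j$ once, $k_j$ meets each of $l_j$ and $l_{j+1}$ once, and there are no other intersections. In the standard handlebody the $m_j$ and $k_j$ bound disks. The twists along a Lickorish system generate the mapping class group~\cite[Chapter 4]{FM}.

The next lemma follows from a theorem of Ni~\cite{NiGeneration}, and is closely related to a finite generation theorem of Baldwin and Bloom (see~\cite{Culler}). We include a short proof.

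\begin{lemma}\label{lem:handlebodies}
Every bordered manifold lies in the thick class generated by the bordered handlebodies with the same boundary.
\end{lemma}
\begin{proof}
Call a manifold \emph{good} if the conclusion holds for it. By (T2) this does not depend on the parametrization. Let $H$ be a handlebody of genus at least $2$. For a nonseparating curve $c\subset\bdy H$, let $H[c]$ be the result of attaching a $2$-handle along $c$. We first show that every $H[c]$ is good.

If $c$ meets a meridian disk once then $H[c]$ is a handlebody. If $c$ bounds a disk then $H[c]$ is $0$-surgery on an unknot in a handlebody, and is good by (T3). So, $H[c]$ is good for all $c$ in the standard Lickorish system $\mathcal L$. Next, suppose $c$ and $d$ meet once. Attach a $2$-handle to $H$ along the boundary of the one-holed torus $\nbd(c\cup d)$. The manifolds $H[c]$, $H[d]$, and $H[\tau_c^{\pm1}(d)]$ are Dehn fillings of the result, along slopes at pairwise distance one. So, if the first two are good then so is the third.

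Let $\overline{\mathcal L}$ be the closure of $\mathcal L$ under the operations $(c,d)\mapsto\tau_c^{\pm1}(d)$ on pairs of curves meeting once. Curves in $\mathcal L$ meet at most once, so $\tau_c^{\pm1}(\mathcal L)\subset\overline{\mathcal L}$ for each $c\in\mathcal L$. Taking closures gives $\tau_c^{\pm1}(\overline{\mathcal L})\subset\overline{\mathcal L}$. Hence $\overline{\mathcal L}$ is invariant under the mapping class group, and contains every nonseparating curve. So, every $H[c]$ is good.

Any bordered manifold $Y$ is obtained from a handlebody $H$ by successively attaching some number $j$ of $2$-handles along nonseparating curves. We induct on $j$. If $j>0$, write $Y=W\cup H[c]$, where the cobordism $W$ consists of the last $j-1$ handles. By (T2), $Y$ lies in the thick class generated by the manifolds $W\cup H'$ with $H'$ a bordered handlebody. These are good by induction.
\end{proof}

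For a nonseparating curve $c\subset F$, let $\cK_c$ be the class of bordered manifolds in which $c$ bounds a disk. Suppose $Y\in\cK_c$ and $d$ meets $c$ once. A neighborhood of the union of $d$ and the disk is a solid torus, so
\begin{equation}\label{eq:split-off}
Y=V\natural Y_0\text{ is a sum along }\bdy\nbd(c\cup d),
\end{equation}
where $V$ is a solid torus with meridian $c$. (Here and below, $g\geq2$.) For a thick class $\cT$, let
\[
Q(\cT)=\{c\text{ nonseparating}\mid\cK_c\subset\cT\}.
\]

\begin{lemma}\label{lem:Q}
Let $\cT$ be a thick class and $Q=Q(\cT)$.
\begin{enumerate}
\item If $c\in Q$ then $\tau_c^{\pm1}(Q)=Q$.
\item If $c$ and $e$ meet once, and $\tau_e^j(c)\in Q$ for two different integers $j$, then $e\in Q$.
\item If $Q$ contains a Lickorish system then $\cT$ contains every bordered manifold.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c\in Q$ and let $Y\in\cT$ be a bordered manifold. Push $c$ into $Y$, with the surface framing. The result of $0$-surgery lies in $\cK_c\subset\cT$. By (T3), the results of $\pm1$-surgery lie in $\cT$ as well. These are the manifolds obtained by changing the parametrization of $\bdy Y$ by $\tau_c$ and $\tau_c^{-1}$. So, the collection of bordered manifolds in $\cT$ is invariant under $\tau_c^{\pm1}$, which implies (1).

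In case (3), this collection is therefore invariant under all mapping classes. It contains a handlebody, since every $\cK_c$ does. So, it contains all bordered handlebodies, and Lemma~\ref{lem:handlebodies} applies.

For (2), let $Y\in\cK_e$. Write $Y=V\natural Y_0$ as a sum along $\bdy\nbd(c\cup e)$, and let $E$ be the exterior of the core of $V$. Slopes on the new torus correspond to nonseparating curves $b\subset\nbd(c\cup e)$, and the filling $E(b)$ lies in $\cK_b$. So, $\cT$ contains two fillings $E(\tau_e^j(c))$, whose slopes are distinct and at distance one from $e$. By Lemma~\ref{lem:two-slopes} and (T2), $Y=E(e)\in\cT$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\cT_1,\dots,\cT_m$ be thick classes and $\alpha\subset F$ a nonseparating curve. Suppose every curve meeting $\alpha$ once lies in some $Q(\cT_i)$. Then one of the $\cT_i$ contains every bordered manifold.
\end{lemma}
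\begin{proof}
Choose a Lickorish system with $m_1=\alpha$, and list it as
\[
(c_1,c_2,\dots,c_{3g-1})=(l_1,m_1,k_1,l_2,m_2,k_2,\dots,l_g,m_g).
\]
Let $G$ be the stabilizer of $\alpha$ in the mapping class group. For $j\geq2$, the curve $c_j$ meets an earlier curve once, and $\tau_{c_j}\in G$. Let $C_j=\{c_1,\dots,c_j\}$. We claim that for every $j$ and every $\phi\in G$, the set $\phi(C_j)$ is contained in a single $Q(\cT_i)$.

For $j=1$ this is the hypothesis. Assume it for $j$, fix $\phi\in G$, and let $e=\phi(c_{j+1})$. Then $\tau_e^n\phi\in G$ for all $n$, so each set $\tau_e^n\phi(C_j)$ is contained in some $Q(\cT_i)$. Two different values of $n$ give the same $i$. Some curve of $\phi(C_j)$ meets $e$ once, so $e\in Q(\cT_i)$ by Lemma~\ref{lem:Q}(2). Then $\phi(C_j)\subset Q(\cT_i)$ by Lemma~\ref{lem:Q}(1). This proves the claim for $j+1$.

The case $j=3g-1$ and Lemma~\ref{lem:Q}(3) give the result.
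\end{proof}

\subsection{From sums to all manifolds}
\begin{proposition}\label{prop:spread}
Suppose $g\geq2$, and let $B_1,\dots,B_m$ be type \DA\ bimodules. Assume that for each irreducible $Z$ which is a sum along an essential separating curve, there is an $i$ with $\Phi_{B_i}(Z)=0$. Then there is an $i$ such that $\Phi_{B_i}(Y,Y')=0$ for all bordered manifolds $Y$ and $Y'$.
\end{proposition}
\begin{proof}
Write $\Phi_i=\Phi_{B_i}$. Suppose $c$ and $\alpha$ meet once. We claim that some $\Phi_i$ vanishes on $\cK_c\times\cK_\alpha$. If not, choose $Y_i\in\cK_c$ and $Y'_i\in\cK_\alpha$ with $\Phi_i(Y_i,Y_i')\neq0$, for each $i$. By~\eqref{eq:split-off}, these $2m$ manifolds are all sums along $\gamma=\bdy\nbd(c\cup\alpha)$, which is essential because $g\geq2$. By Lemma~\ref{lem:combine}(2), they lie in $\langle Z\rangle$ for an irreducible sum $Z$ along $\gamma$. Then (T1) gives $\Phi_i(Z)\neq0$ for all $i$, a contradiction.

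Now fix $\alpha$, and consider the thick classes
\[
\cT_i^\alpha=\{N\mid\Phi_i(N,Y')=0\text{ for all }Y'\in\cK_\alpha\}.
\]
By the claim, they satisfy the hypothesis of Lemma~\ref{lem:cover}. So, there is an $i$, depending on $\alpha$, such that $\Phi_i(Y,Y')=0$ for every bordered manifold $Y$ and every $Y'\in\cK_\alpha$. In other words, $\alpha\in Q(\cT_i)$, where
\[
\cT_i=\{N\mid\Phi_i(Y,N)=0\text{ for all bordered manifolds }Y\}.
\]
Since $\alpha$ was arbitrary, the sets $Q(\cT_i)$ together contain every nonseparating curve. A second application of Lemma~\ref{lem:cover} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no-go}]
Let $J$ be the set of $i$ for which (3) fails. We must find $Y$ and $Y'$ on which $\Phi_{B_i}$ is nonzero for all $i\in J$. If $J$ is empty, any irreducible manifolds with compressible and incompressible boundary will do. Otherwise, choose for each $i\in J$ a manifold $Y_i$ with $\Phi_{B_i}(Y_i)\neq0$. The conclusion of Proposition~\ref{prop:spread} fails for the list $\{B_i\}_{i\in J}$. So, there is an irreducible sum $Y$ along an essential curve with $\Phi_{B_i}(Y)\neq0$ for all $i\in J$. By Lemma~\ref{lem:combine}(1), there is an irreducible $Y'$ with incompressible boundary such that every $Y_i$ lies in $\langle Y'\rangle$. By (T1), $\Phi_{B_i}(Y')\neq0$ for all $i\in J$.
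\end{proof}

\section{A computationally effective version}\label{sec:comp}
We now prove Theorem~\ref{thm:finite}. Throughout this section, $g\geq2$ and $X=-Y\cup_FY$. We identify a bicollar of $F$ in $X$ with $F\times[0,1]$, so that $F=F\times\{1/2\}$.

\subsection{Efficient pants decompositions}
Let $P$ be a pants decomposition of $F$, or the empty set. Form a cobordism $W_P$ from $F\times[0,1]$ by replacing a neighborhood of each curve of $P$ with a trefoil exterior, gluing the Seifert longitude of the trefoil to the meridian of the curve. Let $X_P=-Y\cup W_P\cup Y$. This is the union of $E_P=X\setminus\nbd(P)$ and the trefoil exteriors.

Each trefoil exterior maps onto the solid torus it replaced by a homology equivalence which is the identity on the boundary. Together with the folding map, this gives maps $X_P\to X\to Y$. For $a\in H^1(Y;\ZZ)$, we also write $a$ for its pullbacks and their restrictions.

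Let $\HD$ be a bordered Heegaard diagram for $Y$. The class dual to $a$ in $H_2(Y,\bdy Y)$ corresponds to a periodic domain $\mathcal P_a$ in $\HD$ with multiplicity zero at the basepoint~\cite[Chapter 4]{LOT1}. The \emph{Alexander grading} of a generator $\mathbf x$ of $\CFDa(\HD)$ is
\[
A_a(\mathbf x)=e(\mathcal P_a)+2n_{\mathbf x}(\mathcal P_a),
\]
where $e$ is the Euler measure and $n_{\mathbf x}$ is the point measure. In a closed diagram the same expression computes $\langle c_1(\mathfrak s(\mathbf x)),\mathrm{PD}(a)\rangle$~\cite[Proposition 7.5]{OSproperties}.

Fix a diagram $\HD_P$ for $W_P$. By~\cite{LOTHom}, the complex
\begin{equation}\label{eq:graded}
\Mor^{\Alg}\bigl(\CFDa(\HD),\,\CFDAa(\HD_P)\DT\CFDa(\HD)\bigr)
\end{equation}
is the tensor product associated to a closed diagram for $X_P$. That diagram is glued from four pieces: the mirror of $\HD$, the Auroux--Zarev diagram (whose bimodule is $\Alg$), $\HD_P$, and $\HD$. The basis elements of~\eqref{eq:graded} are the generators of the closed diagram, and the pairing theorem respects their partition into $\mathrm{spin}^c$ structures. So, \eqref{eq:graded} splits as a direct sum according to the value of $\langle c_1(\mathfrak s),\mathrm{PD}(a)\rangle$, which we again call the Alexander grading.

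The Euler measure and the point measure are additive over the four pieces. The outer pieces contribute, up to sign, Alexander gradings of generators of $\CFDa(\HD)$. The periodic domains in the inner pieces depend only on $P$ and $a|_F$. Hence the graded complex~\eqref{eq:graded} can be written down from $P$, $a|_F$, and the Alexander-graded module $\CFDa(\HD)$.

\begin{definition}\label{def:efficient}
Let $n_P(a)$ be the largest Alexander grading in which~\eqref{eq:graded} has nonzero homology. A pants decomposition $P$ is \emph{efficient} for $a$ if $n_P(a)\leq n_\emptyset(a)$.
\end{definition}

By Theorem~\ref{thm:norm}, $n_P(a)=x_{X_P}(a)$ and $n_\emptyset(a)=x_X(a)$. To translate efficiency into a statement about $Y$, we use two standard facts about the Thurston norm. We prove them because $X$ is not assumed to be irreducible.

\begin{lemma}\label{lem:essential}
Let $S$ be a closed oriented surface in a $3$-manifold, and let $G$ be a properly embedded oriented surface each of whose components is incompressible or a sphere. Without changing the homology class of $S$ or increasing $x(S)$, we can arrange that every circle of $S\cap G$ is essential in both $S$ and $G$. After this, cutting $S$ along $G$ creates no disks and does not change $x(S)$.
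\end{lemma}
\begin{proof}
Surger $S$ along innermost disks in $G$ until all circles of intersection are essential in $G$. This does not increase $x(S)$. If some circle then bounded a disk in $S$, an innermost one would give a compression of $G$. The last statement follows from additivity of $\chi$.
\end{proof}

\begin{lemma}\label{lem:double}
We have $x_X(a)=2x_Y(a)$.
\end{lemma}
\begin{proof}
Doubling a surface shows that $x_X(a)\leq2x_Y(a)$. For the converse, cut $Y$ along disjoint disks into pieces $Y_j$ whose boundary components are incompressible or spheres. Surfaces dual to $a$ in the $Y_j$ can be isotoped off these disks. Their union, together with suitable parallel copies of the disks, is dual to $a$ in $Y$. So, $x_Y(a)\leq\sum_jx_{Y_j}(a)$.

The disks double to spheres in $X$. By Lemma~\ref{lem:essential}, some norm-minimizing surface dual to $a$ in $X$ misses these spheres. It is then a union of closed surfaces $S_j$ dual to $a$ in the doubles of the $Y_j$. Apply Lemma~\ref{lem:essential} to $S_j$ and $\bdy Y_j$. Both halves of the resulting surface are dual to $a|_{Y_j}$, so $x(S_j)\geq2x_{Y_j}(a)$. Summing over $j$ gives the result.
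\end{proof}

\begin{proposition}\label{prop:efficient}
Let $a\in H^1(Y;\ZZ)$.
\begin{enumerate}
\item Some pants decomposition is efficient for $a$.
\item Suppose $P$ is efficient for $a$ and no curve of $P$ bounds a disk in $Y$. Then $a$ is dual to a norm-minimizing surface in $Y$ each of whose boundary circles is isotopic to a curve of $P$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), let $S\subset Y$ be a norm-minimizing surface dual to $a$. After capping off inessential boundary circles, we can choose a pants decomposition $P$ disjoint from $\bdy S$. The double of $S$ lies in $E_P$ and is dual to $a$ in $X_P$. So, $n_P(a)\leq2x_Y(a)=n_\emptyset(a)$ by Lemma~\ref{lem:double}.

For (2), note first that $G=F\cap E_P$ is incompressible in $E_P$, since every essential curve in a pair of pants is boundary parallel. We claim that $\bdy E_P$ is also incompressible. Write $Y=Y_0\#N$, with $Y_0$ irreducible and $N$ closed. Then $E_P=E_0\#N\#(-N)$, where $E_0$ is the double of $Y_0$ along $G$. The manifold $E_0$ is irreducible, because $Y_0$ is irreducible and $G$ is incompressible. An irreducible manifold with a compressible boundary torus is a solid torus, while $E_0$ has $3g-3>1$ boundary components. This proves the claim. It follows that $\bdy E_P$ is incompressible in $X_P$.

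Let $R\subset X_P$ be a norm-minimizing surface dual to $a$, so that $x(R)\leq2x_Y(a)$. By Lemma~\ref{lem:essential}, assume $R$ meets $\bdy E_P$ in circles essential in both surfaces. A generator of $H^1$ of the trefoil exterior has norm $1$, so
\[
x(R\cap E_P)\leq 2x_Y(a)-\sum_{p\in P}|a(p)|.
\]
Repeatedly join adjacent, oppositely oriented boundary circles of $R\cap E_P$ by annuli. Since there are no disk components, this does not change $x$. The class $a$ vanishes on the meridian of each $p\in P$. So, the resulting surface $R'\subset E_P$, which is dual to $a$, meets the torus around $p$ in exactly $|a(p)|$ meridians. Cap these off with disks. The result is dual to $a$ in $X$, because $H^1(X)\to H^1(E_P)$ is injective. By Lemma~\ref{lem:double}, $x(R')\geq2x_Y(a)$. Therefore $a(p)=0$ for every $p$, the surface $R'$ is closed, and $x(R')=2x_Y(a)$.

Finally, apply Lemma~\ref{lem:essential} to $R'$ and $G$. The two halves of the resulting surface are both dual to $a$ in $Y$, and their values of $x$ add up to at most $2x_Y(a)$. So, each half is norm-minimizing. Their boundary circles are essential in $G$, and hence isotopic to curves of $P$.
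\end{proof}

\subsection{Finding curves on both sides of a disk}
Say that a properly embedded disk $D\subset Y$ \emph{splits} $a$ if $\bdy D$ separates $F$ and $a$ restricts nontrivially to both components of $F\setminus\bdy D$.

\begin{proposition}\label{prop:both-sides}
Suppose no nonseparating curve in $F$ bounds a disk in $Y$, some disk splits $a$, and $P$ is efficient for $a$. Then there are curves $p,q\in P$ and a disk in $Y$ whose boundary is disjoint from $p\cup q$ and separates $p$ from $q$ in $F$.
\end{proposition}
\begin{proof}
If a curve of $P$ bounds a disk then it is separating. Each of its sides has positive genus, and so contains another curve of $P$, and we are done. So, assume that no curve of $P$ bounds a disk.

By Proposition~\ref{prop:efficient}, $a$ is dual to a norm-minimizing surface $S\subset Y$ each of whose nonseparating boundary circles is isotopic to a curve of $P$. Choose such an $S$ with the smallest total number of annulus and torus components. We claim that $S$ has no compression along an essential circle of $S$, and no boundary compression along an essential arc of $S$. On a component with $\chi<0$, either operation would decrease $x(S)$. On an annulus or torus, it would replace that component by disks or a sphere. The boundaries of the new disks are separating by hypothesis, so this would contradict the choice of $S$.

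Among disks which split $a$ and are transverse to $S$, choose $D$ so that $D\cap S$ has the fewest components. We show that $D\cap S=\emptyset$.

Suppose $D\cap S$ contains a circle. A circle which is innermost in $D$ bounds a disk in $S$, by the claim. Inside that disk, choose a circle of $D\cap S$ which is innermost in $S$. Replace the subdisk of $D$ that it bounds by a push-off of the subdisk of $S$ that it bounds. This reduces the intersection without changing $\bdy D$, a contradiction.

Suppose $D\cap S$ is a nonempty union of arcs. An arc which is outermost in $D$ cuts a disk off $S$, by the claim. Inside that disk, choose an arc of $D\cap S$ which is outermost in $S$, and surger $D$ along the subdisk of $S$ which it cuts off. This produces disks $D'$ and $D''$, each meeting $S$ in fewer components than $D$ does. The curves $\bdy D$, $\bdy D'$, and $\bdy D''$ bound a pair of pants in $F$, and all three separate $F$. So, the complement of the pair of pants has three components $G$, $G'$, and $G''$, bounded by these curves respectively, and
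\[
H_1(F)=H_1(G)\oplus H_1(G')\oplus H_1(G'').
\]
Since $D$ splits $a$, the class $a$ is nonzero on $H_1(G)$ and on at least one other summand, say $H_1(G')$. Then $D'$ splits $a$, again a contradiction.

So, $\bdy D$ is disjoint from $\bdy S$. Since $\bdy S$ is dual to $a|_F$ and $D$ splits $a$, each side of $\bdy D$ contains a nonseparating component of $\bdy S$. These two circles are not homologous with any orientations, so they are isotopic to distinct curves $p,q\in P$. An isotopy carrying the two circles to $p\cup q$ carries $D$ to the required disk.
\end{proof}

\subsection{The bimodule of a pair of curves}
\begin{definition}
Let $p,q\subset F$ be disjoint essential simple closed curves. Let $W_{p,q}$ be obtained from $(F\times[0,1])\setminus\nbd(p\cup q)$ by gluing the two boundary tori to each other, by any orientation-reversing diffeomorphism. Choose a Heegaard splitting $W_{p,q}=W_1\cup_\Sigma W_2$ which separates the two copies of $F$, and parametrize $\Sigma$ by a pointed matched circle $\PMC'$. Define
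\[
\bLambda_{p,q}=\CFDAa(W_1)\DT\bLambda(\PMC')\DT\CFDAa(W_2).
\]
\end{definition}

\begin{lemma}\label{lem:pair}
If the boundary of some disk in $Y$ is disjoint from $p\cup q$ and separates $p$ from $q$ in $F$, then $\Phi_{\bLambda_{p,q}}(Y)=0$. If $\bdy Y$ is incompressible, then $\Phi_{\bLambda_{p,q}}(Y)\neq0$.
\end{lemma}
\begin{proof}
Let $X_{p,q}=-Y\cup W_{p,q}\cup Y$. The map $H_1(\Sigma)\to H_1(W_{p,q})$ is onto. So, by~\eqref{eq:dual}, the pairing theorem, and Theorem~\ref{thm:AL}, we have $\Phi_{\bLambda_{p,q}}(Y)=0$ if and only if some embedded sphere in $X_{p,q}$ has nonzero algebraic intersection with a loop in $W_{p,q}$.

In the first case, the double of the disk is a sphere in $X_{p,q}$. An arc in $F$ from $p$ to $q$ can be closed up in the gluing torus to give a loop which meets this sphere algebraically once.

In the second case, write $Y=Y_0\#N$ with $Y_0$ irreducible and $N$ closed. The double of $Y_0$ is irreducible, and neither $p$ nor $q$ is nullhomotopic in it. So, the exterior of $p\cup q$ in this double is irreducible. It is not a solid torus, so its boundary tori are incompressible. Hence $-Y_0\cup W_{p,q}\cup Y_0$ is irreducible, and has $\pi_2=0$ by the sphere theorem. Collapsing the summands $\pm N$ maps $X_{p,q}$ to this manifold, and is a homeomorphism over $W_{p,q}$. Thus every sphere in $X_{p,q}$ has zero intersection with every loop in $W_{p,q}$.
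\end{proof}

\subsection{The test}
\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Part (1) is Proposition~\ref{prop:efficient}(1). If $\bdy Y$ is incompressible then none of the groups in (2) vanishes, by~\cite[Theorem 1.3]{AL19} and Lemma~\ref{lem:pair}.

Conversely, suppose $D$ is a compressing disk and $\Phi_{\bLambda}(Y)\neq0$. Then no nonseparating curve bounds a disk. So, $\bdy D$ separates $F$ into surfaces $F_1$ and $F_2$, each of genus less than $g$, and
\[
H^1(F;\QQ)=H^1(F_1;\QQ)\oplus H^1(F_2;\QQ)
\]
as symplectic vector spaces. We claim that $D$ splits one of $a_0,\dots,a_g$. If not, each $a_i|_F$ lies in one of the two summands. Since $a_1|_F,\dots,a_g|_F$ are linearly independent and their sum lies in one summand, they all lie in that summand. But they span an isotropic subspace of dimension $g$, since they extend over $Y$, and a symplectic space of dimension less than $2g$ has no such subspace.

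So, $D$ splits some $a_i$. By Proposition~\ref{prop:both-sides} and Lemma~\ref{lem:pair}, $\Phi_{\bLambda_{p,q}}(Y)=0$ for some distinct $p,q\in P_i$.
\end{proof}

\begin{corollary}
Given $\CFDa(Y)$, the restrictions $a_i|_F$, and the Alexander gradings $A_{a_i}$, the following procedure terminates and decides whether $\bdy Y$ is compressible. For each $i=0,\dots,g$, run through the pants decompositions of $F$ until one is efficient for $a_i$. Then compute the groups in Theorem~\ref{thm:finite}(2), of which there are at most $1+(g+1)\binom{3g-3}{2}$.
\end{corollary}
\begin{proof}
The bimodules of $W_P$, $W_1$, and $W_2$ can be computed combinatorially from nice diagrams~\cite{Zarev09}; see also~\cite[Section 7.1]{AL19}. So, efficiency is decided by linear algebra over $\Ftwo$. The bimodules $\bLambda(\PMC)$ and $\bLambda(\PMC')$ are obtained by extension of scalars from explicit bimodules over fields of rational functions~\cite[Section 7.2]{AL19}. Hence the vanishing of the remaining groups is decided by linear algebra over those fields. Termination and correctness are the two parts of Theorem~\ref{thm:finite}.
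\end{proof}

\begin{remark}
We have no explicit bound, in terms of the size of $\CFDa(Y)$, on how far the search for an efficient pants decomposition must go. In particular, we do not claim that this procedure is faster than the topological algorithms for incompressibility.
\end{remark}

\end{document}
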